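\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}

\title{Cospectral Graphs on Non-isotropic Points via One Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of a theorem of Ihringer and Munemasa: for $n \geq 6$, the
  strongly regular graphs on one type of non-isotropic points of $U(n,2)$, $O(n,3)$,
  $O(n,5)$, $O^+(n,3)$, and $O^-(n,3)$ share their parameters with non-isomorphic graphs.
  The original proof treats unitary spaces and quadrics separately, uses a computer for
  $O^-(6,3)$, and needs a different graph for $O^+(6,3)$. Here a single explicit
  configuration settles all cases, and it gives cospectral mates for all unitary
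  spaces and all quadrics of odd characteristic with $n \geq 6$.
\end{abstract}

\section{Introduction}

A \textit{cospectral mate} of a graph $\Gamma$ is a non-isomorphic graph whose adjacency
matrix has the same spectrum. The usual way to find one is to change a few edges so that
the adjacency matrix is conjugated by an orthogonal matrix, as in the switching of Godsil
and McKay \cite{GM} or that of Wang, Qiu, and Hu (WQH) \cite{WQH}.

Abiad and Haemers \cite{AH} found cospectral mates of the binary symplectic graphs in this
way. Ihringer \cite{I} treated the collinearity graphs of all finite classical polar spaces
of rank at least $3$, and Hui and Rodrigues \cite{HR} treated the non-isotropic points of
binary quadrics. Ihringer and Munemasa \cite{IM} then applied WQH switching to non-isotropic
points over other fields. This note proves the following form of their main result.

\begin{theorem}\label{thm:main}
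  Let $n \geq 6$, and let $\FF_q^n$ carry a non-degenerate form which is Hermitian, or
  symmetric with $q$ odd. Let $\Gamma$ be the graph on the non-isotropic points (of one
  type, if the form is symmetric) in which orthogonal points are adjacent.
  Then $\Gamma$ has a cospectral mate $\overline{\Gamma}$. If $\Gamma$ is strongly regular,
  then $\overline{\Gamma}$ is strongly regular with the same parameters.
\end{theorem}

The graph $\Gamma$ is strongly regular for $U(n,2)$, $O(n,3)$, $O(n,5)$, $O^+(n,3)$, and
$O^-(n,3)$, see \cite[\S3.1]{BvM}. So none of these graphs is determined by its parameters
when $n \geq 6$. Ihringer, Pavese, and Smaldore \cite{IPS} later extended the result for
$U(n,2)$ to $n=5$, as part of a study of the tangent graphs of Hermitian varieties.

We need only a special case of WQH switching, and we prove it in Section~\ref{sec:refl}.
It is convenient to view it as relabeling an induced subgraph.

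\begin{theorem}[Switching]\label{thm:switch}
  Let $X$ be a set of vertices of a graph $\Gamma$, and let $C_1, C_2 \subseteq X$ be
  disjoint, non-empty, and of equal size. Assume that
  \begin{enumerate}
    \item for $i = 1,2$, all vertices of $C_i$ have the same neighbors in $X$, and
    \item each vertex outside $X$ has as many neighbors in $C_1$ as in $C_2$.
  \end{enumerate}
  Let $\pi$ be an involution which exchanges $C_1$ with $C_2$ and fixes all other vertices.
  Obtain $\overline{\Gamma}$ by replacing each edge $\{u,v\} \subseteq X$ with
  $\{\pi(u), \pi(v)\}$ and keeping all other edges. Then $\Gamma$ and $\overline{\Gamma}$
  are cospectral. If $\Gamma$ is strongly regular, then so is $\overline{\Gamma}$,
  with the same parameters.
\end{theorem}

Two ideas are taken from \cite{IM}: to switch on two tangent lines through an isotropic
point, and to detect the change by counting the common neighbors of a triangle.
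The simplification lies in how these objects are found. In \cite{IM} the tangents come
first. They span a plane of a prescribed isometry type, and a suitable triangle is then built
from a decomposition of the space. This is done once for unitary spaces, and again for
quadrics with $n \geq 7$. The case $O^-(6,3)$ is checked by computer. For $O^+(6,3)$ that
switching changes nothing, and the block graph of $\mathrm{AG}(3,3)$ is used instead.

We fix the triangle first and write down tangents that fit it. The type of their plane never
enters, so there are no exceptional cases. (Planes of a second type were already used for
Hermitian varieties in \cite{IPS}.) The verification is a table with six entries, and the
only tools are Witt's theorem and the existence of vectors of norm $\pm 1$.
The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:main}.
Section~\ref{sec:other} is a supplement which shows that the same table also handles the
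particular switching sets of \cite{IM}.

\begin{definition}
  In the setting of Theorem~\ref{thm:switch}, $\{C_1, C_2\}$ is a \textit{switching set in $X$},
  and $\overline{\Gamma}$ is the \textit{switched graph}.
\end{definition}

\section{Switching by a Reflection}\label{sec:refl}

The matrix $Q$ below is the one from \cite{WQH}. It is also treated as a reflection in \cite{AEM}.

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
  Write the adjacency matrix of $\Gamma$ as $A = M + N$, where $M$ records the edges inside
  $X$ and $N$ records all other edges. If $P$ is the permutation matrix of $\pi$, then
  $\overline{\Gamma}$ has adjacency matrix $PMP + N$.
  Let $f$ be the real vector which is $1$ on $C_1$, $-1$ on $C_2$, and $0$ elsewhere, and let
  \[
    Q = I - ff^T/|C_1|
  \]
  be the reflection in $f^\perp$. Condition 2 gives $Nf = 0$, so $QNQ = N$.

  If a vector $g$ is constant on $C_1$ and on $C_2$, with values $a$ and $b$, then
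  $Qg = g - (a-b)f = Pg$. By Condition 1, this applies to every column of $M$.
  Hence $QM = PM$ and, by transposing, $MQ = MP$. Therefore
  \[
    QAQ = PMP + N,
  \]
  and the graphs are cospectral. As $Q$ fixes the all-ones vector, conjugation by $Q$ also
  preserves the equation $A^2 = kI + \lambda A + \mu(J - I - A)$ which defines strong regularity.
\end{proof}

\section{Polar Spaces}\label{sec:polar}

Let $V = \FF_q^n$, $n \geq 6$, carry a form $(\cdot,\cdot)$ as in Theorem~\ref{thm:main},
linear in the first argument. As in \cite{IM}, \textit{points} are $1$-spaces, and the
Hermitian space is written $U(n,\sqrt{q})$, so $U(n,2)$ is defined over $\FF_4$.
The \textit{norm} of a vector $v$ is $(v,v)$. We call $v$ \textit{isotropic} if its norm is $0$,
and a \textit{unit vector} if its norm is $1$.

For a Hermitian form, every non-isotropic point contains a unit vector. For a symmetric form,
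the \textit{type} of a non-isotropic point says whether its non-zero vectors have square or
non-square norm. Multiplying the form by a non-square exchanges the two types and preserves
orthogonality. So in all cases we may assume that the vertices of $\Gamma$ are the points
spanned by unit vectors. We denote a vertex by a unit vector that spans it.

We use two textbook facts, see \cite[Chapters 7, 10, and 11]{Taylor}.
\begin{enumerate}
  \item[(P1)] A non-degenerate subspace of dimension at least $2$ contains vectors of norm $1$
    and of norm $-1$. If the form is Hermitian, then dimension $1$ suffices.
  \item[(P2)] (Witt's theorem) A linear bijection between two subspaces of $V$ which preserves
    the form extends to an isometry of $V$.
\end{enumerate}

\section{Non-isotropic Points of Unitary Polar Spaces and Quadrics}\label{sec:main}

By applying (P1) five times, choose pairwise orthogonal vectors $e_1, \ldots, e_5$ with norms
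$1, 1, 1, -1, -1$. Then $\{e_1, e_2, e_3\}$ is a triangle of $\Gamma$. Put
\begin{align*}
  &p = e_2 + e_3 + e_4 + e_5, && s = e_1 + e_3 + e_4,
\end{align*}
and let $r$ be a unit vector orthogonal to $e_1$, $e_2$, $e_3$, and $e_4+e_5$.
Such an $r$ exists by (P1). Indeed, for $q$ odd these four vectors span a non-degenerate
$4$-space, and for $q$ even the form is Hermitian, so we can take
$r \in \langle e_1, \ldots, e_5 \rangle^\perp$.

The vector $p$ is isotropic, and $r$ and $s$ are unit vectors in $p^\perp$.
Let $X$ be the set of vertices in $p^\perp$. It contains
\begin{align*}
  &C_1 = \{ r + tp : t \in \FF_q \}, && C_2 = \{ s + tp : t \in \FF_q \}.
\end{align*}
The products of these unit vectors with the triangle are as follows.
\begin{equation}\label{eq:table}
  \begin{array}{c|ccc}
           & e_1 & e_2 & e_3 \\ \hline
    r + tp & 0   & t   & t   \\
    s + tp & 1   & t   & 1+t
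  \end{array}
\end{equation}

\begin{lemma}\label{lem:set}
  The pair $\{C_1, C_2\}$ is a switching set in $X$.
\end{lemma}
\begin{proof}
  Each $C_i$ consists of $q$ points, and the first column of \eqref{eq:table} shows that
  $C_1$ and $C_2$ are disjoint. Let $u$ be a vertex. If $u \in X$, then
  $(r+tp, u) = (r,u) + t(p,u)$ does not depend on $t$. If $u \notin X$, then it vanishes for
  exactly one $t$. The same holds with $s$ in place of $r$. This gives Conditions 1 and 2.
\end{proof}

\begin{lemma}\label{lem:triangle}
  All triangles of $\Gamma$ have the same number of common neighbors.
\end{lemma}
\begin{proof}
  A triangle is given by an orthonormal triple. By (P2), any such triple is mapped to any other
  by an isometry of $V$, and isometries induce automorphisms of $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:noniso}
  The switched graph $\overline{\Gamma}$ is not isomorphic to $\Gamma$.
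\end{theorem}
\begin{proof}
  The vertices $e_2$ and $e_3$ lie outside $X$, so they keep their neighborhoods.
  In particular, $\{e_1,e_2,e_3\}$ is still a triangle in $\overline{\Gamma}$.
  By \eqref{eq:table}, the only common neighbor of $e_2$ and $e_3$ in $C_1 \cup C_2$ is $r$.
  Hence $e_1 \in X \setminus (C_1 \cup C_2)$, since $e_1 \neq r$ is adjacent to both.

  By \eqref{eq:table} again, $e_1$ is adjacent in $\Gamma$ to all of $C_1$ and to none of $C_2$.
  Switching makes it adjacent to $C_2$ instead of $C_1$, and leaves its other neighbors alone.
  So the triangle loses the common neighbor $r$ and gains none.
  By Lemma~\ref{lem:triangle}, no triangle of $\Gamma$ has so few common neighbors.
\end{proof}

Together with Theorem~\ref{thm:switch}, this proves Theorem~\ref{thm:main}.

\section{Other Switching Sets}\label{sec:other}

The switching sets in \cite{IM} have the following form. Let $R$ be a totally isotropic subspace
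of dimension $m-2 \geq 1$, and let $r', s' \in R^\perp$ be unit vectors which are linearly
independent modulo $R$. Let $X$ be the set of vertices in $R^\perp$, and put
\begin{align*}
  &C_1 = r' + R, && C_2 = s' + R.
\end{align*}
Non-isomorphy is proved there for $m=3$ and one isometry type of $\langle r', s' \rangle$
\cite[Theorems 9 and 10]{IM}, and for unitary spaces it is expected to hold for $m > 3$ too.
The next statement contains these theorems, this expectation, and the computer check for $O^-(6,3)$.

\begin{theorem}\label{thm:all}
  The pair $\{C_1, C_2\}$ is a switching set in $X$. The switched graph is not isomorphic to
  $\Gamma$ in each of the following cases:
  \begin{enumerate}
    \item[(a)] the form is Hermitian and $n \geq 2m$;
    \item[(b)] the form is symmetric and $n \geq 2m+1$;
    \item[(c)] the space is $O^-(6,3)$ and $m=3$.
  \end{enumerate}
\end{theorem}
\begin{proof}
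  The sets $C_1$ and $C_2$ are disjoint and consist of $|R|$ points each. For a vertex $u$, the
  affine functions $v \mapsto (r'+v,u)$ and $v \mapsto (s'+v,u)$ on $R$ are constant if $u \in X$,
  and have $|R|/q$ zeros each otherwise. So we have a switching set.

  Take $e_1, \ldots, e_5$ and $p$ as in Section~\ref{sec:main}, and a unit vector
  $r \in \langle e_1, \ldots, e_5 \rangle^\perp$. It exists by (P1) in (a) and (b). It exists in (c)
  because both $V$ and $\langle e_1, \ldots, e_5 \rangle$ have square discriminant.
  The non-degenerate space $\langle e_1, \ldots, e_5, r \rangle^\perp$ has dimension at least
  $2(m-3)$, with strict inequality in (b). So it contains a totally isotropic subspace $R_0$ of
  dimension $m-3$.

  Let $\sigma$ be the field automorphism of the form (the identity if the form is symmetric),
  and choose $\theta \in \FF_q$ with $\theta + \theta^\sigma = 1$. Put $c = (s',r')$ and
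  \[
    w = \begin{cases}
      e_3 + e_4 & \text{if } c = 0,\\
      c\,\bigl(r + e_3 + e_4 - \theta(e_3 + e_5)\bigr) & \text{if } c \neq 0.
    \end{cases}
  \]
  The vectors $e_3+e_4$ and $e_3+e_5$ are isotropic and have product $1$. Hence $w$ is isotropic.
  It is orthogonal to $e_1$, $e_2$, $p$, and $R_0$, and we have $(w,r) = c$.
  Also $(w,e_3)$ equals $1$ or $c\theta^\sigma$, respectively, and is non-zero.
  Thus $s = e_1 + w$ is a unit vector with $(s,r) = c$. Products with $e_1$, $e_2$, and $r$ show
  that $s$, $p$, and $r$ are linearly independent modulo $R_0$. By (P2) we may therefore assume that
  $R = \langle p \rangle \oplus R_0$, $r' = r$, and $s' = s$.

  Now \eqref{eq:table} holds with $(w,e_3)+t$ in place of $1+t$, and adding a vector of $R_0$ does
  not affect it. So the common neighbors of $e_2$ and $e_3$ in $C_1 \cup C_2$ are the vertices
  in $r + R_0$. As in the proof of Theorem~\ref{thm:noniso}, the triangle $\{e_1,e_2,e_3\}$ loses
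  these $q^{m-3}$ common neighbors and gains none, and Lemma~\ref{lem:triangle} applies.
\end{proof}

\section{Future Work}

The switching of Section~\ref{sec:main} permutes the tangents through $p$ and does not touch the
edges that leave $X$. It can therefore be repeated, and every permutation of the tangents in $X$ gives
a graph cospectral with $\Gamma$. This resembles the permutations of hyperplanes used for collinearity
graphs by Brouwer, Ihringer, and Kantor \cite{BIK}, see also \cite{IS}.
How many isomorphism classes arise?

Our method does not cover all cases with $n=5$. In the graph on $36$ points of $O(5,3)$, the set
$X$ induces $K_{3,3,3}$, so permuting the tangents has no effect.
It would be nice to have an equally short argument which includes $n = 5$.

\end{document}
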